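# A short proof of the characterization of the projections of strongly compact Prikry forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou, Thei and Weltsch showed that if $\kappa$ is $2^\lambda$-strongly compact, then a forcing of size at most $\lambda$ is a projection of a $\lambda$-strongly compact Prikry forcing if and only if it is $(\omega,\kappa)$-predistributive. We give a short proof from the definitions. It uses no elementary embeddings, iterated ultrapowers, names or generic extensions, and the projection is given by an explicit formula.

## 1. Introduction

Throughout, $\kappa\le\lambda$ are uncountable cardinals. As in [BTW], forcings are separative and have a largest element, and smaller conditions are stronger. For $A\subseteq\mathbb Q$ put $A/r=\{q\in A:q\le r\}$.

A forcing $\mathbb Q$ is **$(\omega,\kappa)$-predistributive** if the following holds. For every $q\in\mathbb Q$ and every family of fewer than $\kappa$ dense open sets, there are $r\le q$ and countably many dense open subsets of $\mathbb Q/r$ such that each member of the family includes one of them.

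**Theorem** (Benhamou–Thei–Weltsch [BTW, Main Theorem 1]). *Suppose that $\kappa$ is $2^\lambda$-strongly compact and $|\mathbb Q|\le\lambda$. The following are equivalent.*

1. *$\mathbb Q$ is $(\omega,\kappa)$-predistributive.*
2. *There is a fine $\kappa$-complete ultrafilter $U$ on $P_\kappa(\lambda)$ such that $\mathbb Q$ is a projection of the strongly compact Prikry forcing $\mathbb P_U$.*

As in the proofs in [BTW, §4], (2) means that there is a projection from $\mathbb P_U$ to the Boolean completion $\mathrm{RO}(\mathbb Q)$. Remark 2 shows that the completion cannot be omitted.

**Previous work.** It is folklore that supercompact Prikry forcing on $P_\kappa(2^\lambda)$ absorbs every $\kappa$-distributive forcing of size $\lambda$; see [G]. Benhamou, Gitik and Hayut [BGH, Claim 12] absorb $\kappa$-distributive forcings of size $\kappa$ into tree Prikry forcings on $\kappa$, by labelling stems with conditions. Benhamou and Goldberg [BG] recently showed that for $\lambda=\kappa^+$ the ultrafilter in (2) cannot always be taken normal.

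The only proof of the Theorem that I know of is in [BTW, §§3–4]. For (1)⇒(2), it builds a decreasing sequence in $j(\mathbb Q)$ for a suitable embedding $j$, and obtains $U$ by a factor-map argument. It then applies a Katětov-type criterion for the existence of projections. That criterion rests on the $\omega$-th iterated ultrapower, the Bukovský–Dehornoy theorem and a diagonalization along the iteration. The argument is written out for $\kappa$ being $\lambda^+$-supercompact with $2^\lambda=\lambda^+$, and the Theorem is then stated as a corollary.

**What is new.** The contribution of this paper is the proof of (1)⇒(2) in Section 3. It works directly from $2^\lambda$-strong compactness, for every $\lambda\ge\kappa$, and quotes no earlier result.

Two ideas are borrowed. Labelling stems comes from [BGH]. Meeting the countably many sets given by predistributivity one at a time, at later stages, comes from the treatment of $\lambda$-pregenerated forcings in [BTW, §4].

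The obstacle to combining them is that a point of $P_\kappa(\lambda)$ is too small to record these dense sets. The new observation is that it need not record them. To enter such a set, one only has to know how far to go along a decreasing $\omega$-sequence. That is a natural number, so it is constant almost everywhere. This observation replaces the iterated ultrapowers and the Katětov criterion.

The easy direction (2)⇒(1) is essentially the argument of [BTW]. It is proved in full in Section 4.

## 2. Definitions

**Ultrafilters.** An ultrafilter on $P_\kappa(Z)=\{X\subseteq Z:|X|<\kappa\}$ is *fine* if each $z\in Z$ belongs to almost every $X$. The cardinal $\kappa$ is *$\theta$-strongly compact* if $P_\kappa(\theta)$ carries a fine $\kappa$-complete ultrafilter.

Given a $\kappa$-complete ultrafilter, "for almost all $(X_1,\dots,X_k)$" means "for almost all $X_1$, for almost all $X_2$, …, for almost all $X_k$". This quantifier commutes with negation and with conjunctions of length less than $\kappa$, because each of its $k$ parts does. In particular, a function from $k$-tuples to $\omega$ is constant almost everywhere.

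**Prikry forcing.** Let $U$ be a fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$. Write $x\prec y$ if $x\subseteq y$ and $|x|<|y\cap\kappa|$. For each $x$, almost every $y$ satisfies $x\prec y$.

A condition in $\mathbb P_U$ is a set $T$ of finite $\prec$-increasing sequences, closed under initial segments, with a node $s$ (the *stem*) such that:

- every node of $T$ is comparable with $s$;
- $\{x:t^\frown x\in T\}\in U$ for every $t\in T$ extending $s$, including $t=s$.

The order is inclusion. If $t\in T$ extends the stem, then $T_t=\{u\in T:u\text{ is comparable with }t\}$ is a condition with stem $t$. The intersection of fewer than $\kappa$ conditions with the same stem is a condition.

**Projections.** A set $b\subseteq\mathbb Q$ is *regular open* if it is open (downward closed) and contains every $q$ below which it is dense. $\mathrm{RO}(\mathbb Q)$ is the set of nonempty regular open sets, ordered by inclusion. By separativity it contains each $\mathbb Q/q$.

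A *projection* $\pi:\mathbb P_U\to\mathrm{RO}(\mathbb Q)$ is an order-preserving map that sends the largest condition to $\mathbb Q$ and has the following property: whenever $b\in\mathrm{RO}(\mathbb Q)$ and $b\subseteq\pi(T)$, there is $S\le T$ with $\pi(S)\subseteq b$.

## 3. Proof of (1)⇒(2)

We may assume that the underlying set of $\mathbb Q$ is a subset of $\lambda$. Let $\mathcal D$ be the family of dense open subsets of $\mathbb Q$. Since $|\mathcal D|\le2^\lambda$, there is a fine $\kappa$-complete ultrafilter $W$ on $P_\kappa(\lambda\sqcup\mathcal D)$. In this section $X,X_i,Y$ range over $P_\kappa(\lambda\sqcup\mathcal D)$, and "almost all" refers to $W$.

### Step 1. Applying predistributivity

For each $X$ and each $q\in\mathbb Q$ we choose sets $E_k(X,q)\in\mathcal D$ for $k\ge1$, and conditions
$$q\ge f_X(q,0)\ge f_X(q,1)\ge\cdots .$$

If $q\notin X$, let $E_k(X,q)=\mathbb Q$ and $f_X(q,n)=q$ for all $k,n$.

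If $q\in X$, apply predistributivity to $q$ and $X\cap\mathcal D$. This gives $r\le q$ and dense open sets $d_1,d_2,\ldots\subseteq\mathbb Q/r$. Let $E_k(X,q)$ consist of $d_k$ together with all conditions incompatible with $r$, so that $E_k(X,q)/r=d_k$. Put $f_X(q,0)=r$, and successively choose $f_X(q,k)\in d_k$ below $f_X(q,k-1)$.

For fixed $q\in\mathbb Q$ and $D\in\mathcal D$, almost every $X$ contains both $q$ and $D$. Hence, by countable completeness:

> **(A)** For all $q\in\mathbb Q$ and $D\in\mathcal D$ there is $k\ge1$ such that, for almost all $X$,
> $$f_X(q,k)\in E_k(X,q)/f_X(q,0)\subseteq D .$$

### Step 2. The ultrafilter $U$

Let $\mu=|P_\kappa(\lambda)|$. The function $f_X$ is determined by its restriction to $(X\cap\mathbb Q)\times\omega$, which is a subset of $\lambda\times\omega\times\lambda$ of size less than $\kappa$. So there are at most $\mu$ distinct pairs $(X\cap\lambda,f_X)$.

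Every $a\in P_\kappa(\lambda)$ has $\mu$ supersets in $P_\kappa(\lambda)$, since $|\lambda\setminus a|=\lambda$. List the pairs in order type at most $\mu$, and assign to each pair $(a,f)$ in turn such a superset of $a$ that has not been used before. Let $\bar X$ be the set assigned to $(X\cap\lambda,f_X)$, and define
$$U=\{A\subseteq P_\kappa(\lambda):\bar X\in A\text{ for almost all }X\}.$$
This is a $\kappa$-complete ultrafilter. It is fine because $\bar X\supseteq X\cap\lambda$.

Since $\bar X$ determines $f_X$, we may define $g_x=f_X$ when $x=\bar X$. For all other $x\in P_\kappa(\lambda)$ let $g_x(q,n)=q$.

### Step 3. Labelling the stems

We attach a *label* $p(t)\in\mathbb Q$ to each finite sequence $t$ from $P_\kappa(\lambda)$. Let $p(\emptyset)$ be the largest element of $\mathbb Q$, and let $x\mapsto p(\langle x\rangle)$ be any map of $P_\kappa(\lambda)$ onto $\mathbb Q$. For nonempty $t$ put
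$$p(t^\frown x)=g_x(p(t),n_t),$$
where $n_t<\omega$ is chosen below. For any choice of the $n_t$, labels decrease as sequences are extended.

Suppose that $m\ge1$ and that all sequences of length at most $m$ have been labelled. Let $1\le k<m$, and let $s$ have length $m-k$. Given $X_1,\dots,X_k$, the sequence $t=s^\frown\langle\bar X_1,\dots,\bar X_k\rangle$ already has a label. Apply (A) to the condition $p(t)$ and the dense open set $E_k(X_1,p(s))$. We get $n<\omega$ such that
$$f_Y(p(t),n)\in E_k(X_1,p(s))\quad\text{for almost all }Y .$$
Every larger $n$ works too, since $E_k(X_1,p(s))$ is open. By countable completeness, a single number $n(s,k)$ works for almost all $(X_1,\dots,X_k)$.

Now, for each $t$ of length $m$, let
$$n_t=\max\{\,n(t{\restriction}(m-k),\,k):1\le k<m\,\},$$
with $\max\emptyset=0$. This labels the sequences of length $m+1$ and completes the recursion.

> **(B)** For all $T\in\mathbb P_U$ and $D\in\mathcal D$, some node of $T$ has its label in $D$.

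*Proof.* Fix a nonempty $s\in T$ extending the stem, and let $k$ be given by (A) for $p(s)$ and $D$. For almost all $(X_1,\dots,X_k,Y)$, the sequences $t=s^\frown\langle\bar X_1,\dots,\bar X_k\rangle$ and $u=t^\frown\bar Y$ satisfy:

- $u\in T$, by the definition of $U$;
- $p(u)=f_Y(p(t),n_t)\in E_k(X_1,p(s))$, because $n_t\ge n(s,k)$;
- $E_k(X_1,p(s))/f_{X_1}(p(s),0)\subseteq D$, by the choice of $k$.

Fix such a tuple. Since $p(u)\le p(s^\frown\bar X_1)\le f_{X_1}(p(s),0)$, we have $p(u)\in D$. ∎

### Step 4. The projection

Let $\pi(T)$ be the set of conditions below which the labels of $T$ are dense:
$$\pi(T)=\{q\in\mathbb Q:\ \forall q'\le q\ \ \exists t\in T\ \ p(t)\le q'\}.$$
It is immediate that $\pi(T)$ is regular open and that $\pi$ preserves order. The largest condition is sent to $\mathbb Q$, because every element of $\mathbb Q$ labels a sequence of length one.

To see that $\pi(T)\ne\emptyset$, consider the set of $q'$ such that no $t\in T$ has $p(t)\le q'$. This set is open and contains no label of $T$. By (B) it is not dense. So some $q$ has no extension in it, which says that $q\in\pi(T)$.

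Finally, let $b\in\mathrm{RO}(\mathbb Q)$ with $b\subseteq\pi(T)$. Since $b$ is nonempty and open, there is $t\in T$ with $p(t)\in b$, and we may take $t$ to extend the stem. We claim that $\pi(T_t)\subseteq b$.

Let $q\in\pi(T_t)$ and $q'\le q$. Choose $u\in T_t$ with $p(u)\le q'$. The longer of $u$ and $t$ has its label in $b/q'$. Thus $b$ is dense below $q$, and $q\in b$ by regularity.

So $\pi$ is a projection. ∎

## 4. Proof of (2)⇒(1)

We use the standard strong Prikry lemma (see, for example, [B]), and include its proof.

**Lemma.** *Let $\Delta\subseteq\mathbb P_U$ be dense open, and let $s$ be a finite $\prec$-increasing sequence. There are a condition $S$ with stem $s$ and a number $n\ge|s|$ such that $S_t\in\Delta$ for every $t\in S$ of length $n$.*

*Proof.* Call $s$ *good* if the conclusion holds for it, and *bad* otherwise. The stem of any member of $\Delta$ is good.

If $s^\frown x$ is good for $U$-almost all $x$, then one $n$ works for almost all $x$, and the union of the corresponding trees shows that $s$ is good. So almost all immediate successors of a bad sequence are bad.

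If $s$ were bad, there would therefore be a condition with stem $s$ in which every node extending $s$ is bad. This condition would have no extension in $\Delta$, contradicting density. ∎

Let $\pi:\mathbb P_U\to\mathrm{RO}(\mathbb Q)$ be a projection. Fix $q\in\mathbb Q$ and dense open sets $D_\alpha\subseteq\mathbb Q$ for $\alpha<\gamma$, where $\gamma<\kappa$. Choose $T$ with $\pi(T)\subseteq\mathbb Q/q$, and let $s$ be its stem.

The set $\Delta_\alpha=\{R\in\mathbb P_U:\pi(R)\subseteq D_\alpha\}$ is open. It is dense because $\pi$ is a projection and every $\pi(R)$ includes $\mathbb Q/d$ for some $d\in D_\alpha$. Let $S^\alpha$ and $n_\alpha$ be given by the Lemma for $\Delta_\alpha$ and $s$.

Put $S=T\cap\bigcap_{\alpha<\gamma}S^\alpha$ and pick $r\in\pi(S)$, so that $r\le q$. For $n\ge|s|$ let
$$d_n=\bigcup\{\pi(S_t)/r:\ t\in S,\ |t|=n\}.$$
Each $d_n$ is open. Also $d_{n_\alpha}\subseteq D_\alpha$, since $S_t\subseteq S^\alpha_t\in\Delta_\alpha$ for every $t\in S$ of length $n_\alpha$.

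It remains to show that $d_n$ is dense below $r$. Given $r'\le r$, choose $R\le S$ with $\pi(R)\subseteq\mathbb Q/r'$. By extending $R$, we may assume that its stem has length at least $n$. Then $R\le S_t$ for some $t\in S$ of length $n$, and so $\emptyset\ne\pi(R)\subseteq d_n/r'$.

Hence $\mathbb Q$ is $(\omega,\kappa)$-predistributive, and the Theorem is proved. ∎

## 5. Remarks

**Remark 1 (the global characterization).** Suppose that $|\mathbb Q|,|\mathcal D|\le\lambda$, and let $U$ be *any* fine $\kappa$-complete ultrafilter on $P_\kappa(\lambda)$, for instance a normal one. Then the coding in Step 2 is trivial. Fix a bijection $h:\lambda\sqcup\mathcal D\to\lambda$, put $\bar X=h[X]$, and let $W$ be the corresponding copy of $U$. The other steps are unchanged.

So the same proof gives the global result of [BTW]. If $\kappa$ is strongly compact (supercompact), then the $(\omega,\kappa)$-predistributive forcings are exactly the projections of the strongly compact (supercompact) Prikry forcings at $\kappa$.

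**Remark 2 (the completion is needed).** The forcing $\mathbb Q=(2^{<\kappa},\supseteq)$ has size $\kappa$ and is $\kappa$-closed, hence predistributive. However, no projection $\pi$ from any $\mathbb P_U$ takes all its values in $\mathbb Q$ itself.

Suppose that one did. Conditions with empty stem are pairwise compatible, so their images are initial segments of a single $z\in2^\kappa$. By the Prikry property (every statement is decided by an extension with the same stem [G]), some $T$ with empty stem decides the parity of the first ordinal at which the projected generic function differs from $z$. But $\pi(T)\subseteq z$ has extensions realizing both parities. Since $\pi$ is a projection, $T$ has extensions forcing each of them, a contradiction.
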